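\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\Lev}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bounded Exhaustion Functions in Flag Manifolds]{Takeuchi's Theorem and Bounded Plurisubharmonic Exhaustion Functions for Lipschitz Domains in Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Diederich and Fornaess \cite{DF} showed that a relatively compact pseudoconvex domain with $C^2$ boundary in a Stein manifold carries a plurisubharmonic function comparable to $-\delta^\eta$, where $\delta$ is the distance to the boundary and $\eta>0$. In particular, such a domain is \emph{hyperconvex}: it has a bounded, strictly plurisubharmonic exhaustion function. In $\mathbb{C}^n$, hyperconvexity was extended to $C^1$ boundaries by Kerzman and Rosay \cite{KR}, to Lipschitz boundaries by Demailly \cite{Dem87}, to H\"older boundaries by Chen \cite{Ch21}, and recently to continuous boundaries (see Wang and Yang \cite{WY} and Harz \cite{Hz}). Harrington \cite{Har08} obtained the rate $\delta^\eta$ for Lipschitz boundaries.

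A compact manifold has no strictly plurisubharmonic function with which to pass from local constructions to global ones. On $\mathbb{CP}^n$ the substitute is Takeuchi's inequality \cite{Tak},
\begin{equation}
\label{eq:takeuchi}
  i\ddbar(-\log\delta)\geq c\,\omega,
\end{equation}
which holds on every proper pseudoconvex subdomain. From it, Ohsawa and Sibony \cite{OS} deduced the Diederich--Fornaess theorem for $C^2$ domains in $\mathbb{CP}^n$, and Harrington \cite{Har17} did so for Lipschitz domains.

Inequality \eqref{eq:takeuchi} comes from positive bisectional curvature \cite{El}, and $\mathbb{CP}^n$ is the only compact K\"ahler manifold with this property \cite{Mo,SY}. The next manifolds to consider are the \emph{flag manifolds} $G/P$, that is, the simply connected compact homogeneous K\"ahler manifolds. They include all Grassmannians, all quadrics, and all Hermitian symmetric spaces of compact type. The Levi problem on these spaces was solved by Hirschowitz \cite{Hi}; see also Ueda \cite{Ue}, Kim, Levenberg, and Yamaguchi \cite{KLY}, and Gilligan, Miebach, and Oeljeklaus \cite{GMO}. That work is concerned with unbounded exhaustion functions. We construct bounded ones.

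Throughout, a domain is a nonempty, connected, proper open subset, and pseudoconvex means locally Stein. We scale the K\"ahler form $\omega$ of a flag manifold so that $\delta\leq\frac12$. Our main result is:

\begin{thm}
\label{thm:main}
  Let $X$ be a flag manifold and let $\Omega\subset X$ be a pseudoconvex domain with Lipschitz boundary. Then there are constants $a,C>0$ and a smooth plurisubharmonic function $u$ on $\Omega$ such that
  \begin{equation}
  \label{eq:main}
    C^{-1}e^{-a\sqrt{\log(1/\delta)}}\leq -u\leq Ce^{-a\sqrt{\log(1/\delta)}}.
  \end{equation}
  Moreover, $\Omega$ is the preimage of a hyperconvex domain under a projection $X=G/P\rightarrow G/Q$. If $\Omega$ is Stein, or if $b_2(X)=1$, then $u$ can be taken strictly plurisubharmonic, so $\Omega$ itself is hyperconvex.
\end{thm}

\begin{rem}
  The theorem does not extend to all compact homogeneous K\"ahler manifolds. Ohsawa \cite{Oh} found a smoothly bounded Stein domain in the product of $\mathbb{CP}^1$ and an elliptic curve that is biholomorphic to the product of $\mathbb{C}^*$ and an annulus.
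\end{rem}

The principal ingredient is a form of Takeuchi's theorem that is valid on every flag manifold. It requires no regularity of the boundary. Schubert lines are certain rational curves, defined in Section \ref{sec:notation}.

\begin{thm}
\label{thm:takeuchi}
  Let $\Omega$ be a Stein domain in a flag manifold or, more generally, a pseudoconvex domain containing no Schubert line. Then there are a constant $C>0$ and a plurisubharmonic function $V$ on $\Omega$ such that
  \[
    i\ddbar V\geq\omega\qquad\text{and}\qquad C^{-1}\log\frac1\delta\leq V\leq C\log\frac1\delta.
  \]
\end{thm}

On $\mathbb{CP}^n$ one can take $V$ to be a multiple of $-\log\delta$. Elsewhere this may be impossible, even after a bounded correction:

\begin{prop}
\label{prop:counterexample}
  The Grassmannian of planes in $\mathbb{C}^4$ contains a Stein domain on which no function $\varphi=-\log\delta+O(1)$ satisfies $i\ddbar\varphi\geq c\,\omega$ with $c>0$.
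\end{prop}

The second ingredient converts $V$ into a bounded function. It uses only the following property of Lipschitz pseudoconvex domains. We say that $\Omega$ satisfies the \emph{local Diederich--Fornaess condition} if each boundary point has a neighborhood $U$ such that $\Omega\cap U$ carries a plurisubharmonic function comparable to $-\delta^\eta$ for some $\eta>0$. We prove Theorem \ref{thm:main} for all domains with this property. The same method gives a localization principle.

\begin{thm}
\label{thm:local}
  Let $\Omega$ be a relatively compact domain in a Hermitian manifold $(X,\omega)$ that satisfies the local Diederich--Fornaess condition. Suppose that some plurisubharmonic function $\varphi=-\log\delta+O(1)$ satisfies $i\ddbar\varphi\geq c\,\omega$ with $c>0$. Then for some $a,c'>0$ there is a plurisubharmonic function $u$ on $\Omega$, comparable to $-\delta^a$, with $i\ddbar u\geq c'\delta^a\omega$.
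\end{thm}

Together with \eqref{eq:takeuchi}, this gives a short proof of the main theorem of \cite{Har17}, except for the assertion that $-(-u)^{1/a}$ is a Lipschitz defining function. For $C^2$ boundaries, compare \cite{OS} and \cite{HS}.

Here are some applications.

\begin{cor}
\label{cor:applications}
  Let $\Omega$ be a Stein domain in a flag manifold $X$.
  \begin{enumerate}
    \item For each Hermitian holomorphic vector bundle $E$ on $X$ there is $m_0>0$ with the following property. If $m\geq0$, $q\geq1$, and $f$ is a $\dbar$-closed $E$-valued $(p,q)$-form with $\int_\Omega\abs{f}^2\delta^m<\infty$, then $f=\dbar g$ with $\int_\Omega\abs{g}^2\delta^{m+m_0}<\infty$.
    \item If $\partial\Omega$ is Lipschitz, then $\Omega$ has a complete Bergman metric, and every holomorphic fiber bundle with fiber $\Omega$ over a Stein manifold is Stein.
  \end{enumerate}
\end{cor}

We note two limits of these results. The rate in \eqref{eq:main} is faster than any negative power of $\log(1/\delta)$, but we do not obtain the rate $\delta^\eta$ on a general flag manifold. We also do not decide the question behind much of the work on $\mathbb{CP}^n$, namely whether $\mathbb{CP}^2$ contains a Lipschitz Levi-flat hypersurface.

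Section \ref{sec:notation} fixes notation and recalls two known lemmas. Theorem \ref{thm:takeuchi} is proved in Section \ref{sec:geometry}. There we cut $\Omega$ by Schubert lines and take weighted Bergman kernels of the slices. These live on the full flag manifold $G/B$, where the lower bound for their curvature is in general indefinite. The determinant of a direct image averages this bound to the Ricci form of $X$. Section \ref{sec:lipschitz} verifies the local Diederich--Fornaess condition for Lipschitz boundaries. Section \ref{sec:proof} contains the passage to bounded functions and the proofs of Theorems \ref{thm:main} and \ref{thm:local} and of Corollary \ref{cor:applications}. Section \ref{sec:counterexample} proves Proposition \ref{prop:counterexample}.

\section{Notation and Definitions}
\label{sec:notation}

The letters $c$ and $C$ stand for positive constants that may change from line to line. Inequalities involving $i\ddbar$ are understood in the sense of currents. A domain has Lipschitz boundary if, in local coordinates, it is the region on one side of the graph of a Lipschitz function.

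Let $G$ be a connected, simply connected, complex semisimple group with Lie algebra $\mathfrak{g}$, let $K$ be a maximal compact subgroup, and let $B\subset P$ be a Borel subgroup and a parabolic subgroup. We write
\[
  X=G/P,\qquad Y=G/B,\qquad \pi:Y\rightarrow X,\qquad \Omega'=\pi^{-1}(\Omega).
\]
The group $K$ acts transitively on $X$ and $Y$, and all background metrics are taken $K$-invariant. Functions on $\Omega$ are also regarded as functions on $\Omega'$.

Each simple root $\alpha$ determines a minimal parabolic subgroup $P_\alpha\supset B$ and a $\mathbb{CP}^1$-bundle $p_\alpha:Y\rightarrow G/P_\alpha$. Let $I$ be the set of simple roots with $P_\alpha\subset P$, and let $J$ be the set of the remaining simple roots. A \emph{Schubert line} in $X$ is the image under $\pi$ of a fiber of $p_\alpha$ with $\alpha\in J$.

Each weight $\mu$ determines a homogeneous line bundle $L_\mu$ on $Y$. Its $K$-invariant metric is unique up to a constant factor, and the curvature form $\theta_\mu$ of this metric is additive in $\mu$. Here the curvature form is $-i\ddbar\log\abs{e}^2$ for a local holomorphic frame $e$. We choose signs so that $L_\alpha$ is the relative tangent bundle of $p_\alpha$. Let $2\rho$ be the sum of the positive roots. Let $\mu\mapsto\mu^\perp$ be the orthogonal projection onto the orthogonal complement of $I$, and set $\nu=(2\rho)^\perp$. We use the following standard facts (see \cite{Ak,Bo}).
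\begin{enumerate}
  \item[(F1)] We have $K_Y=L_{-2\rho}$ and $\pi^*K_X=L_{-\nu}$, so $K_{Y/X}=L_{\nu-2\rho}$. The form $\theta_{2\rho}$ is positive, and $\theta_\nu=\pi^*\omega_0$ for a K\"ahler form $\omega_0$ on $X$ (the Ricci form).
  \item[(F2)] If $(\mu,\beta)\geq0$ for all $\beta\in I$, then $\pi_*L_\mu$ is a homogeneous vector bundle of some rank $N\geq1$, and $\pi^*\det\pi_*L_\mu=L_{N\mu^\perp}$.
\end{enumerate}
The first part of (F2) is the Borel--Weil theorem on the fiber $P/B$. For the second part, all weights of the resulting representation are congruent to $\mu$ modulo the span of $I$. Their sum defines a line bundle on $X$, and is therefore orthogonal to $I$.

The next two lemmas go back to Hirschowitz \cite{Hi}; see also \cite{Ue,GMO}. We include the short proofs.

\begin{lem}
\label{lem:oka}
  Every pseudoconvex domain $\Omega\subset X$ carries a plurisubharmonic function $h\geq1$ such that $h+\log\delta$ is bounded.
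\end{lem}

\begin{proof}
  Fix a Hermitian norm on $\mathfrak{g}$, and let $r(z)$ be the supremum of all $r$ such that $\exp(\xi)z\in\Omega$ whenever $\abs{\xi}<r$. If $U\subset\Omega$ is a coordinate ball, the set $\set{(z,\xi)\in U\times\mathfrak{g}:\exp(\xi)z\in\Omega}$ is locally Stein in $U\times\mathfrak{g}$, hence pseudoconvex. The function $r(z)$ is the distance from $(z,0)$ to its complement in the $\xi$ directions, so $-\log r$ is plurisubharmonic.

  Since $\dist(\exp(\xi)z,z)\leq C\abs{\xi}$, we have $r\geq c\,\delta$. Conversely, $\xi\mapsto\exp(\xi)z$ is a submersion at $0$, uniformly in $z$, and the transitive group $K$ is the exponential of a bounded set. Hence every $w\in X$ equals $\exp(\xi)z$ with $\abs{\xi}\leq C\dist(z,w)$, and so $r\leq C\delta$. Take $h=C-\log r$.
\end{proof}

\begin{lem}
\label{lem:reduction}
  Let $\Omega\subset X$ be a pseudoconvex domain. There are a parabolic subgroup $Q$ with $P\subset Q\neq G$ and a pseudoconvex domain $\Omega_0\subset G/Q$, containing no Schubert line, whose preimage in $X$ is $\Omega$.
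\end{lem}

\begin{proof}
  Fix a simple root $\alpha$. The set of $y\in\Omega'$ whose $p_\alpha$-fiber lies in $\Omega'$ is open. On each such fiber $h$ is constant, by the maximum principle. If points $y_j$ of this set converge in $\Omega'$, their fibers therefore remain in a compact subset of $\Omega'$. Thus the set is also closed. Since $\Omega'$ is connected, either it contains no fiber of $p_\alpha$ or it is a union of such fibers.

  Let $\tilde\Omega$ be the preimage of $\Omega$ in $G$, and let $Q=\{g\in G:\tilde\Omega g=\tilde\Omega\}$. This is a proper subgroup containing $P$, so it is parabolic. The domain $\Omega_0=\tilde\Omega/Q$ is pseudoconvex because $X\rightarrow G/Q$ has local holomorphic sections. If $\Omega_0$ contained a Schubert line, then $\Omega'$ would contain a fiber of some $p_\alpha$ with $P_\alpha\not\subset Q$. The first paragraph would give $\tilde\Omega P_\alpha=\tilde\Omega$, contrary to the definition of $Q$.
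\end{proof}

\section{Curvature Computations}
\label{sec:geometry}

In this section $\Omega\subset X$ is a pseudoconvex domain containing no Schubert line, and $h$ is given by Lemma \ref{lem:oka}. We use two theorems of Berndtsson, \cite[Theorem 1.1]{Be06} and \cite[Theorem 1.2]{Be09}. The first extends a result of Maitani and Yamaguchi \cite{MY}. Variation formulas of this kind, for the Robin function, were applied to the Levi problem on homogeneous spaces in \cite{KLY}.

\begin{thm}[Berndtsson]
\label{thm:berndtsson}
  \leavevmode
  \begin{enumerate}
    \item\label{item:kernel} Let $W\subset\mathbb{C}^k_t\times\mathbb{C}_\zeta$ be pseudoconvex and let $\psi$ be plurisubharmonic on $W$. If $\mathcal{K}_t$ is the Bergman kernel of the slice $W_t$ with weight $e^{-\psi}$, then $\log\mathcal{K}_t(\zeta,\zeta)$ is plurisubharmonic or identically $-\infty$ on each component of $W$.
    \item\label{item:image} Let $\pi:M\rightarrow S$ be a proper holomorphic submersion with $M$ K\"ahler, and let $L$ be a line bundle on $M$ with a smooth metric of semipositive curvature. Then the $L^2$ metric on $\pi_*(K_{M/S}\otimes L)$ is Nakano semipositive. In particular, its determinant has semipositive curvature.
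  \end{enumerate}
\end{thm}

For $\alpha\in J$ and $y\in\Omega'$, let $F_y\cong\mathbb{CP}^1$ be the fiber of $p_\alpha$ through $y$, and let $D_y=F_y\cap\Omega'$. Define
\[
  \kappa_\alpha(y)=\sup\set{\abs{\sigma(y)}^2:\sigma\text{ a holomorphic $1$-form on }D_y,\ \int_{D_y}e^{-4h}\,i\sigma\wedge\bar\sigma\leq1}.
\]
The weight is there to give a lower bound even when $F_y\setminus D_y$ is a single point.

\begin{lem}
\label{lem:slices}
  On $\Omega'$ we have $\abs{\log\kappa_\alpha}\leq Ch$ and $i\ddbar\log\kappa_\alpha\geq\theta_\alpha$.
\end{lem}

\begin{proof}
  The fibers $F_y$ are round spheres permuted transitively by $K$, so the constants below do not depend on $y$. By hypothesis there is a point $b\in F_y\setminus D_y$. Choose a stereographic coordinate $\zeta$ on $F_y$ vanishing at $b$. Since $\pi(b)\notin\Omega$, we have $\delta\leq C\min\set{\abs{\zeta},1}$ on $D_y$. The form $\sigma=\zeta^{-2}d\zeta$ is holomorphic on $F_y\setminus\set{b}$ and satisfies
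  \[
    \int_{D_y}e^{-4h}\,i\sigma\wedge\bar\sigma\leq C\int_{\mathbb{C}}\frac{\min\set{\abs{\zeta},1}^4}{\abs{\zeta}^4}\,i\,d\zeta\wedge d\bar\zeta\leq C.
  \]
  Its pointwise norm is $c(1+\abs{\zeta}^2)\abs{\zeta}^{-2}\geq c$. Hence $\kappa_\alpha\geq c$.

  On the other hand, $D_y$ contains a disc of radius $c\,\delta(y)$ about $y$ on which $h\leq h(y)+C$. The sub-mean-value inequality gives $\kappa_\alpha\leq C\delta^{-2}e^{4h}\leq Ce^{6h}$. As $h\geq1$, the first assertion follows.

  For the second, trivialize $p_\alpha$ as $U\times\mathbb{CP}^1$ over a coordinate ball $U$, with an affine fiber coordinate $\zeta$ that is finite at a given point of $\Omega'$. The set $W=\Omega'\cap(U\times\mathbb{C})$ is pseudoconvex. Square integrable holomorphic $1$-forms extend across punctures, and $h$ is locally bounded on $\Omega'$, so removing the point $\zeta=\infty$ from a slice does not change its Bergman space. Thus on $W$ the function $\kappa_\alpha$ is a constant multiple of $\mathcal{K}_t(\zeta,\zeta)\abs{d\zeta}^2$, where $\mathcal{K}_t$ is formed with $\psi=4h$. Here $d\zeta$ is a holomorphic frame of $L_{-\alpha}$, so $i\ddbar\log\abs{d\zeta}^2=\theta_\alpha$. Now apply Theorem \ref{thm:berndtsson}\eqref{item:kernel}.
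\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:takeuchi}]
  Write $2\rho=\sum_{\alpha\in I\cup J}n_\alpha\alpha$, where the $n_\alpha$ are positive integers, and set
  \[
    \lambda=\sum_{\alpha\in J}n_\alpha\alpha,\qquad\phi=\sum_{\alpha\in J}n_\alpha\log\kappa_\alpha.
  \]
  Lemma \ref{lem:slices} gives
  \begin{equation}
  \label{eq:phi}
    \abs{\phi}\leq Ch,\qquad i\ddbar\phi\geq\theta_\lambda\qquad\text{on }\Omega'.
  \end{equation}
  Since $2\rho-\lambda$ lies in the span of $I$, we have $\lambda^\perp=\nu$. Since distinct simple roots have nonpositive inner product, $(\lambda,\beta)\leq0$ for $\beta\in I$.

  Let $L=L_{2\rho-2\lambda}$. By (F1),
  \[
    E:=\pi_*(K_{Y/X}\otimes L)=\pi_*L_{\nu-2\lambda}.
  \]
  The weight $\nu-2\lambda$ satisfies the hypothesis of (F2), and $(\nu-2\lambda)^\perp=-\nu$. So $E$ has rank $N\geq1$ and $\pi^*\det E=L_{-N\nu}$. The invariant metric on $L$ induces a $K$-invariant $L^2$ metric on $E$. The determinant of this metric is again $K$-invariant, so its curvature is $-N\omega_0$.

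  Over $\Omega'$, multiply the metric of $L$ by $e^{-2\phi}$. For $z\in\Omega$, let $H(z)$ be the positive endomorphism of $E_z$ that expresses the new $L^2$ metric in terms of the invariant one, and set
  \[
    V_0=-\frac1N\log\det H.
  \]
  By \eqref{eq:phi}, the eigenvalues of $H(z)$ lie between $e^{-Ch(z)}$ and $e^{Ch(z)}$. Hence $\abs{V_0}\leq Ch$.

  Suppose for the moment that $\phi$ is smooth. The new metric on $L$ has curvature $\theta_{2\rho}+2(i\ddbar\phi-\theta_\lambda)>0$. Theorem \ref{thm:berndtsson}\eqref{item:image}, applied to $\pi:\Omega'\rightarrow\Omega$, gives $-N\omega_0+Ni\ddbar V_0\geq0$, that is,
  \begin{equation}
  \label{eq:V0}
    i\ddbar V_0\geq\omega_0.
  \end{equation}
  In general, put $\phi_\eps(y)=\int_K\phi(ky)\chi_\eps(k)\,dk$, where $\chi_\eps$ is a smooth approximate identity on $K$. Over a fixed relatively compact open subset of $\Omega$, and for small $\eps$, the functions $\phi_\eps$ are smooth and uniformly bounded, and they converge to $\phi$ in $L^1$. They satisfy $i\ddbar\phi_\eps\geq\theta_\lambda$ because $\theta_\lambda$ is $K$-invariant. The corresponding endomorphisms $H_\eps$ converge to $H$ in $L^1$, with eigenvalues bounded away from $0$ and $\infty$. Therefore \eqref{eq:V0} passes to the limit.

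  Replace $V_0$ by its plurisubharmonic representative. It still satisfies $\abs{V_0}\leq Ch$, because $h$ is comparable to the continuous function $\log(1/\delta)$. A large multiple of $V_0+(C+1)h$ is the required function $V$.
\end{proof}

\section{Lipschitz Boundaries}
\label{sec:lipschitz}

The next lemma is the local form of Harrington's theorem \cite{Har08}. The proof uses his method, which builds on the translation argument of \cite{KR} and \cite{Dem87}.

\begin{lem}
\label{lem:lipschitz}
  A pseudoconvex domain with Lipschitz boundary satisfies the local Diederich--Fornaess condition.
\end{lem}

\begin{proof}
  Work in coordinates near a boundary point. Let $d$ be the Euclidean distance to $\partial\Omega$; it is comparable to $\delta$, and $-\log d$ is plurisubharmonic near that point. The Lipschitz condition provides a neighborhood $U$, a unit vector $e$, and constants $A,t_0>0$ such that
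  \[
    e^{-A}(d(z)+t)\leq d(z+te)\leq d(z)+t\qquad(z\in\Omega\cap U,\ 0\leq t\leq t_0),
  \]
  with $z+te\in\Omega$. We may assume that $d\leq t_0$ on $U$. For $0<t\leq t_0$, the function
  \[
    \lambda_t(z)=-t^\eta\left(1+A+\log\frac{d(z+te)}{t}\right)
  \]
  is plurisubharmonic on $\Omega\cap U$, and
  \begin{equation}
  \label{eq:lambda}
    t^\eta\left(1+\log\left(1+\frac dt\right)\right)\leq-\lambda_t\leq t^\eta\left(1+A+\log\left(1+\frac dt\right)\right).
  \end{equation}
  Choose $0<\eps<\frac12$ with $\log\frac1{2\eps}\geq2(3+A)$, and then $0<\eta<1$ with $\eps^\eta\geq\frac12$. Set
  \[
    \lambda(z)=\sup\set{\lambda_t(z):\eps d(z)\leq t\leq t_0}.
  \]
  By \eqref{eq:lambda}, $\lambda\leq-\frac12d^\eta$, while the choice $t=d(z)$ gives $\lambda\geq-(2+A)d^\eta$. If $\eps d(z)\leq t\leq2\eps d(z)$, then $\lambda_t(z)\leq-(3+A)d(z)^\eta$, so these values of $t$ do not affect the supremum. Near any point $z_0$, the function $\lambda$ is therefore the supremum of the $\lambda_t$ over the fixed interval $\frac32\eps d(z_0)\leq t\leq t_0$. Hence it is continuous and plurisubharmonic.
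\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

A function $-e^{-\Phi}$ is plurisubharmonic when $i\ddbar\Phi\geq i\partial\Phi\wedge\dbar\Phi$. The local Diederich--Fornaess condition supplies functions whose Hessians control their gradients in this way, but cutting them off costs a multiple of $\omega$. The function $V$ can pay for the cutoff, but we know nothing about its gradient. We combine the two by means of convex functions of bounded differences and bounded quotients.

For a smooth function $f$ and a fixed $(1,0)$-vector $Z$, write $\dot f=\partial f(Z)$, and let $\Lev f$ be the Levi form of $f$ at $Z$, normalized so that $i\ddbar f\geq\omega$ means $\Lev f\geq\abs{Z}^2$. Then
\begin{equation}
\label{eq:exp}
  \Lev(-e^{-\Phi})=e^{-\Phi}\bigl(\Lev\Phi-|\dot\Phi|^2\bigr).
\end{equation}

\begin{lem}
\label{lem:convexity}
  Let $0<\eta\leq1$ and $A,B,M\geq1$. Let $x$ and $w$ be smooth real functions on an open set such that
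  \begin{equation}
  \label{eq:w}
    \abs{w-x}\leq B,\qquad\Lev w\geq\frac\eta2\abs{\dot w}^2-A\abs{Z}^2.
  \end{equation}
  The following statements hold with positive constants $a,b,\gamma,x_0$ depending only on $\eta,A,B,M$.
  \begin{enumerate}
    \item\label{item:strong} If $\Lev x\geq\abs{Z}^2$, then $\Phi=ax+\gamma e^{w-x}$ satisfies $\Lev\Phi-|\dot\Phi|^2\geq\frac a2\abs{Z}^2$.
    \item\label{item:weak} If $x\geq x_0$ and $\Lev x\geq0$, and $y$ is smooth with $x\leq y\leq Mx$ and $\Lev y\geq\abs{Z}^2$, then
    \[
      \Phi=a\sqrt{x}+b\,\frac{y^2}{x^2}+\frac{\gamma}{x}\,e^{w-x}
    \]
    satisfies $\Lev\Phi-|\dot\Phi|^2\geq\frac bx\abs{Z}^2$.
  \end{enumerate}
  In each case, the expression for $\Phi$ is increasing in each of its arguments on the convex region defined by the stated bounds on their values.
\end{lem}

\begin{proof}
  We will use twice that $\abs{\dot x}\leq\abs{\dot w}+\abs{\dot s}$ implies
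  \begin{equation}
  \label{eq:gradient}
    \frac\eta2\abs{\dot w}^2+\abs{\dot s}^2\geq\frac\eta8\abs{\dot x}^2+\frac12\abs{\dot s}^2.
  \end{equation}

  For \eqref{item:strong}, put $s=w-x$ and $R=\gamma e^s$, where $\gamma=ae^{-B}/(2A+2)$. Then $\gamma e^{-B}\leq R\leq a/(2A+2)$, so $\Phi$ is increasing in $x$ and $w$. By \eqref{eq:w} and \eqref{eq:gradient},
  \[
    \Lev\Phi=(a-R)\Lev x+R\,\Lev w+R\abs{\dot s}^2\geq\frac a2\abs{Z}^2+\frac{\eta R}8\abs{\dot x}^2+\frac R2\abs{\dot s}^2.
  \]
  Also $|\dot\Phi|^2\leq2a^2\abs{\dot x}^2+2R^2\abs{\dot s}^2$. Since $R$ lies between two fixed multiples of $a$, the claim holds for small $a$.

  For \eqref{item:weak}, choose
  \[
    b=\frac1{12M^2},\qquad\gamma=\frac{be^{-B}}{A},\qquad a^2=\frac{\eta\gamma e^{-B}}{12}.
  \]
  Put $q=y/x$, $s=w-x-\log x$, and $R=\gamma e^s$. Then $\Phi=a\sqrt x+bq^2+R$, with
  \[
    1\leq q\leq M,\qquad\frac{12a^2}{\eta x}\leq R\leq\frac b{Ax}.
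  \]
  We estimate the three terms, assuming $x_0\geq1$. First,
  \[
    \Lev(a\sqrt x)=\frac a{2\sqrt x}\Lev x-\frac a{4x^{3/2}}\abs{\dot x}^2.
  \]
  Next, $y=qx$ gives $x\Lev q=\Lev y-q\Lev x-2\re(\dot q\,\overline{\dot x})$. Hence
  \[
    \Lev(bq^2)=2b\abs{\dot q}^2+2bq\,\Lev q\geq b\abs{\dot q}^2+\frac{2b}x\abs{Z}^2-\frac{2bM^2}x\Lev x-\frac{4bM^2}{x^2}\abs{\dot x}^2.
  \]
  Finally, $\Lev s\geq\Lev w-2\Lev x$ and $\dot w-\dot s=(1+x^{-1})\dot x$. So \eqref{eq:w} and \eqref{eq:gradient} give
  \[
    \Lev R=R\bigl(\Lev s+\abs{\dot s}^2\bigr)\geq\frac{3a^2}{2x}\abs{\dot x}^2+\frac R2\abs{\dot s}^2-\frac bx\abs{Z}^2-2R\,\Lev x.
  \]
  In the sum of these three estimates, the coefficient of $\Lev x$ is $\frac a{2\sqrt x}-O(x^{-1})$ and that of $\abs{\dot x}^2$ is $\frac{3a^2}{2x}-O(x^{-3/2})$. For large $x_0$ we obtain
  \[
    \Lev\Phi\geq\frac bx\abs{Z}^2+\frac{3a^2}{4x}\abs{\dot x}^2+b\abs{\dot q}^2+\frac R2\abs{\dot s}^2.
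  \]
  On the other hand, $\dot\Phi=\frac a{2\sqrt x}\dot x+2bq\dot q+R\dot s$, so
  \[
    |\dot\Phi|^2\leq\frac{3a^2}{4x}\abs{\dot x}^2+12b^2M^2\abs{\dot q}^2+3R^2\abs{\dot s}^2.
  \]
  Here $12b^2M^2=b$, and $3R^2\leq R/2$ for large $x_0$. This proves the inequality. The partial derivatives of $\Phi$ in $y$ and $w$ are positive, and the one in $x$ is $\frac a{2\sqrt x}-O(x^{-1})$, which is positive for large $x_0$.
\end{proof}

\begin{prop}
\label{prop:global}
  Let $\Omega$ be a relatively compact domain in a Hermitian manifold that satisfies the local Diederich--Fornaess condition. Suppose that $x\geq1$ and $y$ are plurisubharmonic on $\Omega$, that $x+\log\delta$ is bounded, that $y$ is comparable to $x$, and that $i\ddbar y\geq\omega$. Then for some $a>0$ there is a plurisubharmonic function on $\Omega$ comparable to $-e^{-a\sqrt x}$.
\end{prop}

\begin{proof}
  After multiplying $y$ by a constant, we have $x\leq y\leq Mx$ and $i\ddbar y\geq2\omega$. Choose finitely many open sets $U_j'\Subset U_j$ such that the $U_j'$ cover $\overline\Omega$ and each $\Omega\cap U_j$ carries a plurisubharmonic function $\lambda_j$ comparable to $-\delta^{\eta}$. If $U_j\Subset\Omega$, we take $\lambda_j=-1$. A single exponent $0<\eta\leq1$ serves for all $j$, because $-(-\lambda_j)^\tau$ is plurisubharmonic for $0<\tau\leq1$. The functions $v_j=-\eta^{-1}\log(-\lambda_j)$ satisfy $\abs{v_j-x}\leq B_0$ for some $B_0$.

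  Choose smooth functions $\chi_j$ that vanish on $U_j'$ and equal $-2B_0-1$ outside a compact subset of $U_j$, and set $w_j=v_j+\chi_j$. A point of $\Omega\cap\partial U_j$ lies in some $U_k'$, and near that point
  \begin{equation}
  \label{eq:patch}
    w_j\leq x-B_0-1<w_k.
  \end{equation}

  On a small coordinate ball in $\Omega\cap U_j$, regularize $x$, $y$, and $\lambda_j$ by convolution, and form $v_j^\eps$ and $w_j^\eps$ from $\lambda_j^\eps$ as above. The functions $x^\eps$, $y^\eps$, and $w_j^\eps$ decrease to $x$, $y$, and $w_j$. For small $\eps$ we have $x^\eps\leq y^\eps\leq Mx^\eps$, $\Lev x^\eps\geq0$, and $\Lev y^\eps\geq\abs{Z}^2$. Since $\delta$ is continuous, $x^\eps$ and $w_j^\eps$ differ from $-\log\delta$ by at most a fixed constant. Since $\lambda_j^\eps$ is plurisubharmonic,
  \[
    \Lev v_j^\eps\geq\eta\abs{\dot v_j^\eps}^2\geq\frac\eta2\abs{\dot w_j^\eps}^2-\eta\abs{\dot\chi_j}^2.
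  \]
  Thus \eqref{eq:w} holds for $x^\eps$ and $w_j^\eps$, with constants $A$ and $B$ independent of $j$, of the ball, and of small $\eps$. Adding the same constant $x_0$ to $x$, $y$, and all the $w_j$ preserves these inequalities, so we may assume that $x\geq x_0$.

  Let $\Phi$ be the expression in Lemma \ref{lem:convexity}\eqref{item:weak}. By \eqref{eq:exp} and the monotonicity of $\Phi$, the function $u_j=-e^{-\Phi(x,y,w_j)}$ is locally a decreasing limit of plurisubharmonic functions. Hence it is plurisubharmonic on $\Omega\cap U_j$. By \eqref{eq:patch} and monotonicity again,
  \[
    u(z)=\max\set{u_j(z):z\in U_j}
  \]
  is plurisubharmonic on $\Omega$. It is comparable to $-e^{-a\sqrt x}$ because $\Phi=a\sqrt x+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
  Set $x=\varphi$, and rescale $\omega$ so that $i\ddbar x\geq2\omega$. Repeat the preceding proof without $y$, using Lemma \ref{lem:convexity}\eqref{item:strong}. Now $\Phi=-a\log\delta+O(1)$, so each $u_j$ is comparable to $-\delta^a$, and \eqref{eq:exp} gives $i\ddbar u_j\geq c'\delta^a\omega$. A lower bound by a continuous form is preserved under maxima, so $u$ has the same properties.
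\end{proof}

The function produced by Proposition \ref{prop:global} need not be continuous. We regularize it by the argument of Walsh \cite{Wa}, with $K$ in place of the translation group.

\begin{lem}
\label{lem:smooth}
  Let $\Omega$ be as in Theorem \ref{thm:takeuchi}. Let $f$ be continuous on $\overline\Omega$, positive on $\Omega$, and zero on $\partial\Omega$. If some plurisubharmonic function on $\Omega$ is comparable to $-f$, then so is some smooth, strictly plurisubharmonic function.
\end{lem}

\begin{proof}
  Let $v$ be the upper envelope of the plurisubharmonic functions lying below $-f$. Since $f$ is continuous, $v$ is plurisubharmonic, and $-Cf\leq v\leq-f$. Given $\eps>0$, choose $\delta_0>0$, as small as we please, such that $v>-\eps$ where $\delta\leq2\delta_0$. For $k\in K$ near the identity, $v(kz)-\eps$ is plurisubharmonic and at most $-f(z)$ where $\delta>\delta_0$, and it is less than $v(z)$ where $\delta_0<\delta\leq2\delta_0$. Its maximum with $v$ therefore extends to a competitor in the envelope. Hence $v(kz)\leq v(z)+\eps$ where $\delta>\delta_0$. Since $K$ is transitive, $v$ is continuous.

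  For $m\geq1$, averaging $V$ over $K$ against an approximate identity gives a smooth, strictly plurisubharmonic function $\psi_m$ near the compact set $S_m=\set{v\leq-\frac1{2m}}$. Scale it so that $\abs{\psi_m}<\frac1{2m}$ on $S_m$. Let $v_m=\max\set{v,\psi_m-\frac1m}$ on $S_m$ and $v_m=v$ elsewhere. Then $v_m$ is continuous and plurisubharmonic, $v\leq v_m<0$, and $v_m$ is strictly plurisubharmonic where $v<-\frac3{2m}$. The sum $v+\sum_m2^{-m}v_m$ is continuous and strictly plurisubharmonic, and it lies between $2v$ and $v$. By Richberg's theorem \cite{Ri}, it can be approximated within $f/2$ by a smooth, strictly plurisubharmonic function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By Lemma \ref{lem:lipschitz}, $\Omega$ satisfies the local Diederich--Fornaess condition. Let $\Omega_0\subset G/Q$ be given by Lemma \ref{lem:reduction}. The map $X\rightarrow G/Q$ is a submersion of compact manifolds, so the boundary distance of $\Omega_0$ pulls back to a function comparable to $\delta$. By restricting to local holomorphic sections, we see that $\Omega_0$ also satisfies the local Diederich--Fornaess condition.

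  On $\Omega_0$, apply Proposition \ref{prop:global} with $x=h$ from Lemma \ref{lem:oka} and $y=V$ from Theorem \ref{thm:takeuchi}. Since $\sqrt h=\sqrt{\log(1/\delta)}+O(1)$, we obtain a plurisubharmonic function satisfying \eqref{eq:main} on $\Omega_0$. By Lemma \ref{lem:smooth}, we may take it smooth and strictly plurisubharmonic. Thus $\Omega_0$ is hyperconvex, and the pullback of this function to $\Omega$ is the required $u$.

  If $\Omega$ is Stein, it contains no compact submanifold of positive dimension, so $Q=P$. If $b_2(X)=1$, then $P$ is a maximal parabolic subgroup, and again $Q=P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:applications}]
  For (1), choose $k$ so large that the curvature of $E\otimes\Lambda^pT^*X\otimes K_X^{-1}$ plus $(k-1)\omega\otimes\mathrm{Id}$ is Nakano semipositive for every $p$. Since $V\geq0$, the form $f$ is square integrable with weight $e^{-kV-mh}$. The $L^2$ existence theorem on Stein manifolds \cite{Dem82} gives a solution $g$ that is square integrable with the same weight. This weight is at least $c\,\delta^{m+Ck}$, with $C$ as in Theorem \ref{thm:takeuchi}, so we may take $m_0=Ck$.

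  For (2), $\Omega$ is hyperconvex by Theorem \ref{thm:main}. Hyperconvex manifolds have complete Bergman metrics by a theorem of Chen \cite{Ch04}, and bundles with hyperconvex fiber over a Stein base are Stein by a theorem of Stehl\'e \cite{St}.
\end{proof}

\section{A Counterexample}
\label{sec:counterexample}

Let $X$ be the Grassmannian of planes in $\mathbb{C}^2\times\mathbb{C}^2$, and let $\Omega\cong\mathbb{C}^4$ be the set of graphs of $2\times2$ matrices $T$. On $\Omega$, the form $\omega$ is a positive multiple of $i\ddbar\log\det(1+T^*T)$. The complement of $\Omega$ consists of the planes that meet $\set{0}\times\mathbb{C}^2$ nontrivially. Thus $\delta(T)$ is comparable to the least distance from a unit vector in the graph of $T$ to $\set{0}\times\mathbb{C}^2$. This distance is $(1+\|T\|^2)^{-1/2}$, where $\|T\|$ is the operator norm.

Suppose that $\varphi=-\log\delta+O(1)$ and $i\ddbar\varphi\geq c\,\omega$. We may replace $\varphi$ by its plurisubharmonic representative. For some $c'>0$ and every $r>1$, the function
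\[
  \zeta\mapsto\varphi\begin{pmatrix}r&0\\0&\zeta\end{pmatrix}-c'\log(1+\abs{\zeta}^2)
\]
is then subharmonic on $\mathbb{C}$. Its value at $\zeta=0$ is $\log r+O(1)$, while its values on $\abs{\zeta}=r$ are $(1-2c')\log r+O(1)$. For large $r$ this contradicts the maximum principle, which proves Proposition \ref{prop:counterexample}.

\begin{thebibliography}{99}

\bibitem{Ak} D. N. Akhiezer, \emph{Lie group actions in complex analysis}, Vieweg, 1995.

\bibitem{Be06} B. Berndtsson, \emph{Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier \textbf{56} (2006); arXiv:math/0505469.

\bibitem{Be09} B. Berndtsson, \emph{Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. \textbf{169} (2009); arXiv:math/0511225.

\bibitem{Bo} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. \textbf{66} (1957).

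\bibitem{Ch04} B.-Y. Chen, \emph{Bergman completeness of hyperconvex manifolds}, Nagoya Math. J. \textbf{175} (2004).

\bibitem{Ch21} B.-Y. Chen, \emph{Every bounded pseudoconvex domain with H\"older boundary is hyperconvex}, Bull. Lond. Math. Soc. \textbf{53} (2021).

\bibitem{Dem82} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982).

\bibitem{Dem87} J.-P. Demailly, \emph{Mesures de Monge-Amp\`ere et mesures pluriharmoniques}, Math. Z. \textbf{194} (1987).

\bibitem{DF} K. Diederich and J. E. Fornaess, \emph{Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. \textbf{39} (1977).

\bibitem{El} G. Elencwajg, \emph{Pseudo-convexit\'e locale dans les vari\'et\'es k\"ahl\'eriennes}, Ann. Inst. Fourier \textbf{25} (1975).

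\bibitem{GMO} B. Gilligan, C. Miebach, and K. Oeljeklaus, \emph{Pseudoconvex domains spread over complex homogeneous manifolds}, Manuscripta Math. \textbf{142} (2013); arXiv:1204.1163.

\bibitem{Har08} P. S. Harrington, \emph{The order of plurisubharmonicity on pseudoconvex domains with Lipschitz boundaries}, Math. Res. Lett. \textbf{15} (2008).

\bibitem{Har17} P. S. Harrington, \emph{Bounded plurisubharmonic exhaustion functions for Lipschitz pseudoconvex domains in $\mathbb{CP}^n$}, J. Geom. Anal. \textbf{27} (2017); arXiv:1510.03737.

\bibitem{HS} P. S. Harrington and M.-C. Shaw, \emph{The strong Oka's lemma, bounded plurisubharmonic functions and the $\dbar$-Neumann problem}, Asian J. Math. \textbf{11} (2007).

\bibitem{Hz} T. Harz, \emph{An answer to ``Hyperconvexity of pseudoconvex domains with continuous boundaries'' by X. Wang and C. Yang}, arXiv:2611.33755.

\bibitem{Hi} A. Hirschowitz, \emph{Le probl\`eme de L\'evi pour les espaces homog\`enes}, Bull. Soc. Math. France \textbf{103} (1975).

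\bibitem{KR} N. Kerzman and J.-P. Rosay, \emph{Fonctions plurisousharmoniques d'exhaustion born\'ees et domaines taut}, Math. Ann. \textbf{257} (1981).

\bibitem{KLY} K.-T. Kim, N. Levenberg, and H. Yamaguchi, \emph{Robin functions for complex manifolds and applications}, Mem. Amer. Math. Soc. \textbf{209} (2011); arXiv:0710.1901.

\bibitem{MY} F. Maitani and H. Yamaguchi, \emph{Variation of Bergman metrics on Riemann surfaces}, Math. Ann. \textbf{330} (2004).

\bibitem{Mo} S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. \textbf{110} (1979).

\bibitem{Oh} T. Ohsawa, \emph{A Stein domain with smooth boundary which has a product structure}, Publ. Res. Inst. Math. Sci. \textbf{18} (1982).

\bibitem{OS} T. Ohsawa and N. Sibony, \emph{Bounded p.s.h. functions and pseudoconvexity in K\"ahler manifold}, Nagoya Math. J. \textbf{149} (1998).

\bibitem{Ri} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. \textbf{175} (1968).

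\bibitem{SY} Y.-T. Siu and S.-T. Yau, \emph{Compact K\"ahler manifolds of positive bisectional curvature}, Invent. Math. \textbf{59} (1980).

\bibitem{St} J.-L. Stehl\'e, \emph{Fonctions plurisousharmoniques et convexit\'e holomorphe de certains fibr\'es analytiques}, Lecture Notes in Math. \textbf{474}, Springer, 1975.

\bibitem{Tak} A. Takeuchi, \emph{Domaines pseudoconvexes infinis et la m\'etrique riemannienne dans un espace projectif}, J. Math. Soc. Japan \textbf{16} (1964).

\bibitem{Ue} T. Ueda, \emph{Pseudoconvex domains over Grassmann manifolds}, J. Math. Kyoto Univ. \textbf{20} (1980).

\bibitem{Wa} J. B. Walsh, \emph{Continuity of envelopes of plurisubharmonic functions}, J. Math. Mech. \textbf{18} (1968).

\bibitem{WY} X. Wang and C. Yang, \emph{Hyperconvexity of pseudoconvex domains with continuous boundaries}, arXiv:2611.30768.

\end{thebibliography}
\end{document}
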